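\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,parskip,a4wide,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\cB{\mathcal B}\def\cR{\mathcal R}\def\cO{\mathcal O}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fa{\mathfrak a}\def\ft{\mathfrak t}
\def\sa{\mathsf a}\def\sbb{\mathsf b}\def\se{\mathsf e}
\def\sN{\mathsf N}\def\sS{\mathsf S}\def\sM{\mathsf M}
\def\pt{[\mathrm{pt}]}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Seidel elements of arbitrary toric 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos and Leclercq found closed formulas for the Seidel elements of NEF toric 4--manifolds having few facets of Chern number zero. We give a single formula which holds for every closed toric 4--manifold and every circle subgroup of the torus, with no positivity assumption. It is the partial fraction decomposition of a quotient of theta functions whose exponents are read from the moment polygon. We then decide exactly when rational formulas, such as those of the NEF case, exist. If the polygon has at most eleven facets, all these Seidel elements are rational functions of the Novikov variables. If it has at least twelve, the Seidel element of every non-trivial circle subgroup is transcendental.
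\end{abstract}

\maketitle

\section{Introduction}

Seidel's morphism \cite{Seidel,LMP} sends a loop of Hamiltonian diffeomorphisms of a closed symplectic manifold $(M,\omega)$ to a unit of its quantum homology, the \emph{Seidel element} of the loop. For circle actions with a semifree maximum, McDuff and Tolman \cite{MT} identified its leading term. Infinitely many further terms may follow. Anjos and Leclercq \cite{AL} summed them when $M$ is a NEF toric 4--manifold, the maximum is a facet, and at most two nearby facets have Chern number zero. The sums are rational functions of the Novikov variables.

In this paper we remove all three hypotheses, and we determine how far rationality persists. Our data are:
\begin{itemize}
\item a closed toric 4--manifold $(M,\omega)$ with torus $T$, whose moment polygon has $n\geq3$ facets, indexed cyclically;
\item the outward primitive normals $v_j\in\ft_\Z$ of the facets, the classes $A_j\in H_2(M;\Z)$ of the corresponding spheres, and the integers $d_j=-A_j\cdot A_j$;
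\item any vector $v\in\ft_\Z$, and the circle action $\Lambda_v$ which it generates.
\end{itemize}
Define linear forms $a_j,b_j,\ell_j$ on $\ft$ by
\[
v=a_j(v)\,v_j+b_j(v)\,v_{j+1},\qquad \ell_j=a_j+b_j .
\]
Write $v=\sum_i\Psi_i(v)v_i$ with non-negative coefficients supported on two consecutive indices. The difference between this expression and the previous one is a linear relation among the $v_i$. It defines an effective class $B_j(v)$, whose intersection numbers with the $A_i$ are the coefficients of the relation.

We write $Q^B$ for the Novikov monomial $q^{-c_1(B)}t^{-\omega(B)}$ of \cite{AL}, and treat it as a formal variable. Let $R$ be the ring of series $\sum r_BQ^B$ over effective classes, with $r_B\in\Q$, and let $\fm$ be its maximal ideal. We identify homology and cohomology by Poincar\'e duality. The Seidel element of $\Lambda_v$ has the form
\[
S(\Lambda_v)=S_v\otimes q^{|v|}t^{\Phi_{\max}},\qquad S_v\in H_*(M;R),
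\]
where $|v|=\sum_i\Psi_i(v)$ and $\Phi_{\max}$ is the maximum of the normalised Hamiltonian. The problem is to compute $S_v$.

The answer uses an auxiliary variable $u$. Let $\cB$ (resp.\ $\cB_+$) be the ring of series $\sum f_BQ^B$ with $f_B\in\Q[u^{\pm1}]$ (resp.\ $f_B\in\Q[u]$). Let $[\,\cdot\,]_-$ denote the part with negative powers of $u$. Given $Y_1,\dots,Y_n\in\cB$ congruent to $u$ modulo $\fm$, put
\[
s_j=Q^{A_j}\frac{Y_j^{d_j}}{Y_{j-1}Y_{j+1}},\qquad s_{jk}=s_{j+1}\cdots s_k\quad(j<k\text{ in }\Z),\qquad p=s_1\cdots s_n,
\]
\[
\theta(s)=\prod_{m\geq0}(1-p^ms)\Big(1-\frac{p^{m+1}}s\Big),\qquad
\zeta(s)=\frac12-\frac{s\theta'(s)}{\theta(s)},\qquad
\eta=\frac1{12}-\sum_{m\geq1}\frac{2p^m}{(1-p^m)^2},
\]
\[
\Theta_j=\prod_{m\geq1}(1-p^m)^2\prod_{k=j+1}^{j+n-1}\theta(s_{jk})^{\ell_k(v_j)},\qquad
\xi=\zeta(s_1)+\zeta(s_2)-\zeta(s_1s_2).
\]
We fix the $Y_j$, and one more series $\varpi\equiv u^{-1}$, by the equations
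\begin{equation}\label{eq:rec}
\frac1\varpi=u-\Big[\frac{2\xi-1}{\varpi}\Big]_-,\qquad \log(\varpi Y_j)=[\log\Theta_j]_- .
\end{equation}
Modulo $\fm^{N+1}$, the right-hand sides depend only on the unknowns modulo $\fm^N$. So \eqref{eq:rec} has a unique solution, which is found by iteration. Finally, let
\begin{equation}\label{eq:X}
X_{v,j}(w)=Q^{B_j(v)}\,Y_j^{a_j(v)}Y_{j+1}^{b_j(v)}\,\frac{w^{b_j(v)}}{(1+w)^{\ell_j(v)}}\prod_{k>j}(1+s_{jk}w)^{-\ell_k(v)}\prod_{k<j}\Big(1+\frac{s_{kj}}w\Big)^{-\ell_k(v)} .
\end{equation}
The coefficient of each $Q^B$ in \eqref{eq:X} is a rational function of $w$, so we may set
\[
\alpha_j=\Res_{w=0}X_{v,j}\frac{dw}w,\qquad \beta=-\sum_{j=1}^n\Res_{w=-1}X_{v,j}\log(-w)\frac{dw}w .
\]

\noindent\textbf{Theorem \ref{theo:formula}.} \textit{For every closed toric 4--manifold and every $v\in\ft_\Z$, the series
\begin{equation}\label{eq:rho}
\rho_{\rm pt}=\varpi^2\beta,\qquad \rho_j=\varpi(\alpha_j-\alpha_n),\qquad
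\rho_M=\alpha_n+\sum_{j=1}^{n-1}\rho_j\Big[\frac{\zeta(s_j)}\varpi\Big]_-+\rho_{\rm pt}\Big[\frac\eta{\varpi^2}\Big]_-
\end{equation}
contain no negative power of $u$, and
\begin{equation}\label{eq:main}
S_v=\rho_M(c_1)+\sum_{j=1}^{n-1}\rho_j(c_1)*A_j+\rho_{\rm pt}(c_1)*\pt ,
\end{equation}
where $u^m$ is replaced by the $m$--th quantum power of $c_1=c_1(M)$.}

Call $S_v$ \emph{rational} if its coordinates in a basis of $H_*(M;\Q)$ lie in the field $\Bbbk$ generated over $\Q$ by the $Q^B$. Call it \emph{transcendental} if one of them is not algebraic over $\Bbbk$.

\noindent\textbf{Theorem \ref{theo:dichotomy}.} \textit{If $n\leq11$, then $S_v$ is rational for every $v$. If $n\geq12$, then $S_v$ is transcendental for every $v\neq0$.}

Since $c_1^2=12-n$, the condition which governs the existence of rational formulas is $c_1^2>0$. It holds for infinitely many fans, whereas only sixteen are NEF.

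\subsection*{Relation to earlier work and outline of the approach}
In the NEF case, Gonz\'alez and Iritani \cite{GI} expressed the Seidel elements through the mirror map, in any dimension. Chan, Lau, Leung, and Tseng \cite{CLLT} related them to the disc potential, which Chan and Lau \cite{CL} had computed for surfaces.

Outside the NEF case, the explicit computations known to us concern Hirzebruch surfaces and particular blow-ups. They use relations in $\pi_1(\mathrm{Ham})$ to return to NEF actions \cite{AL,AL2,ABPR}. For non-Fano disc potentials see \cite{BGL}.

The closest general result is Iritani's equivariant mirror theorem \cite{Ir1,Ir2}, which is our main tool. It determines the Seidel elements of any toric manifold implicitly, through a Birkhoff factorisation and the inversion of a mirror map in infinitely many variables. In dimension 4 we reduce that problem to the $n+1$ scalar equations \eqref{eq:rec}.

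It is well known that del Pezzo surfaces are mirror to elliptic fibrations \cite{AKO}; see also \cite{ES} for the nine-point blow-up. We use this idea for all $n$, as follows.
\begin{enumerate}
\item We construct a Landau--Ginzburg potential whose level sets are punctured Tate curves. On them, the monomials are the theta quotients \eqref{eq:X}.
\item We write the $I$--function as an integral along these curves. A telescoping sum of dilogarithms shows that the mirror map vanishes to first order in the equivariant parameters. This identifies the monomials with the Seidel elements.
\item We decompose the monomials into partial fractions, and identify each piece in quantum homology.
\end{enumerate}
For $n\leq11$ the curves degenerate at $u=\infty$, which forces the series \eqref{eq:rho} to be rational. For $n\geq12$ we show that a differential equation satisfied by $S_v$ is incompatible with algebraicity, because the Gromov--Witten invariants have an infinite symmetry group.

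\subsection*{Organization of the paper}
Section \ref{sec:background} collects the results which we quote. Section \ref{sec:curve} constructs the potential. The two theorems are proved in Section \ref{sec:seidel}. In Section \ref{sec:examples} we evaluate the formula for all NEF polygons and for two non-NEF ones.

\section{Toric manifolds and quantum homology}\label{sec:background}

\subsection{The ring of monomials}
Let $\cR$ be the $\fm$--adic completion of the free $R$--module on symbols $x_v$, $v\in\ft_\Z$. Its product is $x_vx_{v'}=Q^{d(v,v')}x_{v+v'}$, where $d(v,v')$ is the effective class defined by the relation $\Psi(v)+\Psi(v')-\Psi(v+v')$. This is the Mumford degeneration used in \cite{GHK,Ir2}.

Put $x_j=x_{v_j}$. Once $x_j$ is inverted, the ring is generated by $x_j^{\pm1},x_{j-1},x_{j+1}$, with the single relation
\begin{equation}\label{eq:edge}
x_{j-1}x_{j+1}=Q^{A_j}x_j^{d_j}.
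\end{equation}
Once $x_{j+1}$ is inverted too, $x_v=Q^{B_j(v)}x_j^{a_j(v)}x_{j+1}^{b_j(v)}$. The form $\Omega=d\log x_j\wedge d\log x_{j+1}$ does not depend on $j$.

The quotient $\cR_0=\cR/\fm\cR$ is the Stanley--Reisner ring of the fan. Writing $u$ for the non-zero-divisor $\sum_jx_j$, we have
\begin{equation}\label{eq:SR}
\begin{aligned}
\cR_0&=\Q\oplus\bigoplus_jx_j\Q[u]\oplus\bigoplus_jx_jx_{j+1}\Q[u,x_j],\\
\cR_0[u^{-1}]&=\bigoplus_jx_j\Q[u^{\pm1}]\oplus\bigoplus_jx_jx_{j+1}\Q[u^{\pm1},x_j].
\end{aligned}
\end{equation}

\subsection{Shift operators and the mirror theorem}\label{sec:mirror}
Let $H_T=H_T^*(M;\C)$, with equivariant parameter $\lambda\in\ft$. A class has \emph{degree $k$} if it lies in $H_T^{2k}$. Let $o_j$ be the fixed point common to facets $j$ and $j+1$. The equivariant classes $\hat A_j$ and $\hat A_{j+1}$ of these facets restrict at $o_j$ to $a_j(\lambda)$ and $b_j(\lambda)$, and the other $\hat A_i$ restrict to $0$. Thus $\hat c_1=\sum\hat A_i$ restricts to $\ell_j(\lambda)$. Note that $b_{j+1}=-a_j$.

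Let $\fa\subset H_T$ be the ideal generated by the linear forms in $\lambda$, so that $H_T/\fa=H^*(M)$. Every class of degree at least 4 lies in $\fa^2$. A class $\gamma$ of degree 3 lies in $\fa^2$ if and only if $\int_M\gamma=\sum_j\gamma|_{o_j}/(a_jb_j)$ vanishes.

For $\tau\in\fm H_T[[Q]]$, let $*_\tau$ be the big equivariant quantum product. The quantum connection has a fundamental solution $\sM(\tau)=\mathrm{id}+O(z^{-1})$, linear over $\C[\lambda]$, with $\sM(\tau)1=1+\tau/z+O(z^{-2})$. Modulo $\fa$, the series $\sM(0)1$ is the small $J$--function of $M$.

Let $W,g\in\cR$ with $W\equiv\sum x_j$ modulo $\fm$. We define $I(W,g)$ by its restrictions to the fixed points. At $o_j$, expand $g\exp((W-x_j-x_{j+1})/z)$ in the monomials $x_j^kx_{j+1}^l$, and replace each of them by $[a_j(\lambda)]_k[b_j(\lambda)]_l$, where
\[
[a]_k=\prod_{m\leq0}(a+mz)\Big/\prod_{m\leq-k}(a+mz).
\]
Equivalently, put $\hbar=-z$, $a=a_j(\lambda)$ and $b=b_j(\lambda)$. To any fixed order in $Q$, for $\hbar>0$ and $a,b\gg0$, we have
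\begin{equation}\label{eq:I}
I(W,g)|_{o_j}(\hbar\lambda,-\hbar)=\frac1{\hbar^{a+b}\Gamma(a)\Gamma(b)}\iint_{x_j,x_{j+1}>0}e^{-W/\hbar}\,g\,x_j^ax_{j+1}^b\,\Omega .
\end{equation}

\begin{theo}[Iritani {\cite[Sections 2.3 and 3]{Ir2}}]\label{theo:Iritani}
There are $R$--linear shift operators $\mathbb S_v(\tau)$ on $H_T[z][[Q]]$ with the following properties.
\begin{enumerate}
\item They commute with the operators $z\partial_\gamma+\gamma*_\tau$ for $\gamma\in H_T$. They satisfy $\mathbb S_v\circ\phi(\lambda)=\phi(\lambda-zv)\circ\mathbb S_v$ and $\mathbb S_v\mathbb S_{v'}=Q^{d(v,v')}\mathbb S_{v+v'}$. At $z=0$, $\mathbb S_v(\tau)$ is the product with the big equivariant Seidel element $S_v(\tau)$.
\item For each $W$ as above there are $\tau\in\fm H_T[[Q]]$ and $\Upsilon\in H_T[z][[Q]]$ such that
\[
I(W,g)=\sM(\tau)\,g(\mathbb S(\tau))\,\Upsilon\qquad\text{for all }g\in\cR .
\]
Here $g(\mathbb S)$ is obtained by substituting $\mathbb S_v$ for $x_v$.
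\end{enumerate}
\end{theo}

In \cite{Ir2} the coefficients of $W$ are formal variables, and $zI(W,1)$ is the extended $I$--function. We have specialised that function and its first derivatives. At $\tau=0$ and $\lambda=0$, the element $S_v(\tau)$ is $S_v$; see \cite[Lemma 3.1]{GI}. Hence $x_v\mapsto S_v$ defines a ring morphism
\[
\sS\colon\cR\longrightarrow (H_*(M;R),*).
\]

We shall also use that
\begin{equation}\label{eq:tau}
S_v(\tau)\equiv S_v\pmod\fa\qquad\text{if }\tau\equiv0\pmod{\fa^2}.
\end{equation}
Indeed, $\tau$ enters the definition of $S_v(\tau)$ only through its lift to the total space of the clutching construction. This lift is multiplicative, and sends linear forms in $\lambda$ to classes pulled back from the base $\CP^1$. Its non-equivariant limit therefore kills $\fa^2$.

\subsection{Gromov--Witten invariants of rational surfaces}\label{sec:GP}
If $n\leq11$, then $M$ is deformation equivalent to a del Pezzo surface. So only finitely many classes with a given Chern number carry non-zero invariants.

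If $n\geq12$, then $M$ is deformation equivalent to the blow-up of $\CP^2$ at $r=n-3\geq9$ points. Let $L,E_1,\dots,E_r$ be the usual basis of $H_2$. Let $N_B$ be the genus 0 invariant of class $B$ with $c_1(B)-1$ point insertions. G\"ottsche and Pandharipande \cite[Sections 3 and 5]{GP} prove the following.
\begin{itemize}
\item $N_{E_i}=N_{L-E_i}=N_L=1$.
\item If $N_B\neq0$, then $B$ is some $E_i$, or $B=mL-\sum m_iE_i$ with $m\geq1$ and $0\leq m_i\leq m$.
\item $N_B$ is invariant under the Weyl group $\mathcal W$, generated by the permutations of the $E_i$ and the Cremona reflection.
\end{itemize}
For a polynomial function $\phi$ on $H_2$, put $\sN_d[\phi]=\sum_{c_1(B)=d}N_B\,\phi(B)\,Q^B$. We abbreviate $B\cdot x$ to $Bx$. For $x,x'\in H_2$,
\begin{equation}\label{eq:product}
\begin{aligned}
x*x'&=(x\cdot x')\pt+\sN_1[(Bx)(Bx')B]+\sN_2[(Bx)(Bx')],\\
x*\pt&=\sN_2[(Bx)B]+\sN_3[Bx].
\end{aligned}
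\end{equation}

Let $G$ be the identity component of the Zariski closure of $\mathcal W$. For $r\geq10$ we have $G=SO(c_1^\perp)$. This is because an irreducible Coxeter group with non-degenerate indefinite Tits form is Zariski dense in the orthogonal group \cite{BH}. For $r=9$, by \cite[Section 6.5]{Kac}, $G$ consists of the translations
\[
B\mapsto B+(Bc_1)x-\big(Bx+\tfrac12(x\cdot x)(Bc_1)\big)c_1,\qquad x\in c_1^\perp .
\]
In both cases, the only vectors fixed by $G$ are the multiples of $c_1$. Moreover, the $G$--orbits of $E_r$, $L-E_1$ and $L$ are dense in the quadrics
\[
\mathcal Q_d=\{B\in H_2(M;\C)\mid Bc_1=d,\ B\cdot B=d-2\},\qquad d=1,2,3 .
\]

\section{The elliptic curves of a toric 4--manifold}\label{sec:curve}

From here to the end of Section \ref{sec:proofprop} we work modulo $\fm^N$, compatibly in $N$. Thus $\fm$ is nilpotent, $\cB=R[u^{\pm1}]$, $\cB_+=R[u]$, and all sums and products below are finite.

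\subsection{Tate curves and theta quotients}
Let $Y_1,\dots,Y_n\in\cB$ be congruent to $u$. We do not yet assume \eqref{eq:rec}. Glue cyclically, by $\bar w_j=1/w_j$, the charts
\[
C_j=\operatorname{Spec}\cB\big[w_j,\bar w_{j-1},(1+w_j)^{-1},(1+\bar w_{j-1})^{-1}\big]\big/(w_j\bar w_{j-1}-s_j).
\]
The resulting curve $C$ is flat over $\cB$. Modulo $\fm$ it is a cycle of $n$ projective lines, with the \emph{puncture} $w_j=-1$ removed from the $j$--th component. Hence $C$ is affine, $\cO(C)$ is flat over $R$, and its formation commutes with reduction.

On $C_j$ we put $w_k=s_{jk}w_j$ for $k>j$, and $\bar w_k=s_{k,j-1}\bar w_{j-1}$ for $k<j-1$. The relative forms $dw_j/w_j$ glue to a form which we denote by $dw/w$. Consider the units
\[
\Pi_j(v)=\prod_{k\geq j}(1+w_k)^{-\ell_k(v)}\prod_{k<j}(1+\bar w_k)^{-\ell_k(v)}
\]
of $C_j$. They are multiplicative in $v$, and $\Pi_{j+1}(v)=w_j^{\ell_j(v)}\Pi_j(v)$ on $C_j\cap C_{j+1}$. The assignment
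\[
x_{j-1}\mapsto Y_{j-1}\bar w_{j-1}\Pi_j(v_{j-1}),\qquad x_j\mapsto Y_j\Pi_j(v_j),\qquad x_{j+1}\mapsto Y_{j+1}w_j\Pi_j(v_{j+1})
\]
respects \eqref{eq:edge}, since $v_{j-1}+v_{j+1}=d_jv_j$. The assignments for $j$ and $j+1$ agree on $x_j$ and $x_{j+1}$. They therefore define a morphism $X\colon\cR\to\cO(C)$. On the $j$--th component, $X(x_v)$ is the function $X_{v,j}(w_j)$ of \eqref{eq:X}.

Modulo $\fm$, on the $j$--th component, $x_j=u/(1+w_j)$ and $x_{j+1}=uw_j/(1+w_j)$. So $X$ identifies $\cR_0[u^{-1}]$ with $\cO(C)/\fm$.

Both $X(x_j)$ and $X(x_{j+1})$ have a simple pole at the $j$--th puncture, with invertible residue. We use $1/x_j$ as a local parameter there. Take $e=\sum g_ix_i+\sum x_ix_{i+1}e_i\in\cR_0[u^{-1}]$, written as in \eqref{eq:SR}. Its polar part at this puncture is
\begin{equation}\label{eq:polar}
(g_j-g_{j+1})x_j+x_j(u-x_j)\,e_j(u,x_j).
\end{equation}
Three facts follow.
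\begin{itemize}
\item[(a)] If the terms of degree at least 2 in $x_j$ have coefficients in $\Q[u]$, then $e_j\in\Q[u,x_j]$.
\item[(b)] If all the polar parts have coefficients in $\Q[u]$, then $e\in\cR_0+u^{-1}\Q[u^{-1}]$.
\item[(c)] If $e$ has at most one pole, and it is simple, then $e\in\Q[u^{\pm1}]$.
\end{itemize}

\subsection{The potential}

\begin{prop}\label{prop:potential}
There are $W\in\cR$ and $Y_j,\varpi\in\cB$, congruent to $\sum x_j$, $u$ and $u^{-1}$ respectively, such that:
\begin{enumerate}
\item $Y_j=u+O(1)$ and $\varpi=u^{-1}+O(u^{-3})$;
\item $X(W)=u$, so that $X$ identifies $\cR[W^{-1}]$ with $\cO(C)$;
\item the function $f$ defined by $\varpi\,du\wedge dw/w=f\,\Omega$ belongs to $\cR$.
\end{enumerate}
\end{prop}

The identification in (2) holds because it holds modulo $\fm$ and both rings are flat. On $C_j$, the coordinates $w_j$ and $\bar w_{j-1}$ are unit multiples of $x_{j+1}$ and $x_{j-1}$. So $f$ is always a unit of $\cO(C)$, congruent to 1.

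\begin{proof}
For any $W\equiv\sum x_j$, write the equation $W=u$ in the variables $x_j,x_{j+1}$. By Hensel's lemma it has a unique solution $x_{j+1}=\chi_j$ in $\cB((x_j^{-1}))$ which is congruent to $u-x_j$, and
\begin{equation}\label{eq:chi}
\chi_j\in\cB_+((x_j^{-1})).
\end{equation}
The proposition is clear modulo $\fm$. Suppose that it holds modulo $\fm^N$. Lift the data modulo $\fm^{N+1}$, respecting (1), and put $\fn=\fm^N/\fm^{N+1}$.

\textbf{Step 1.} We have $X(W)=u+e$ with $e\in\fn\otimes\cR_0[u^{-1}]$. Write $e=\sum g_jx_j+\sum x_jx_{j+1}e_j$. At the $j$--th puncture $X(x_{j+1})=\chi_j+e$, and the left-hand side has a simple pole. By \eqref{eq:chi} and (a), $e_j$ contains no negative power of $u$.

Subtract from $W$ the element $\sum(g_j-[g_j]_-)x_j+\sum x_jx_{j+1}e_j$ of $\fn\otimes\cR_0$, and multiply each $Y_j$ by $1-[g_j]_-$. The second operation leaves the $s_j$ unchanged, because $\fm\fn=0$. It changes $X(W)$ by $-\sum[g_j]_-x_j$. Now (2) holds.

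\textbf{Step 2.} Write $f=f_0+e$ with $f_0\in\cR$ and a new $e\in\fn\otimes\cR_0[u^{-1}]$. At the $j$--th puncture,
\begin{equation}\label{eq:dy}
\varpi\frac{dw}w=f\,\nu_j\,d(x_j^{-1}),\qquad \nu_j=\frac{x_j}{x_{j+1}\,\partial W/\partial x_{j+1}} .
\end{equation}
Hence $f\nu_j$ has no pole. By \eqref{eq:chi}, $f_0\nu_j$ has coefficients in $\cB_+$, so the same holds for the polar part of $e\nu_j$. Now $\nu_j\equiv x_j/(u-x_j)$, which is a unit of $\Q[u][[x_j^{-1}]]$. So the polar part of $e$ has coefficients in $\fn[u]$. By (b), there is $e'\in u^{-1}\fn[u^{-1}]$ with $f-e'\in\cR$. Replacing $\varpi$ by $(1-e')\varpi$ gives (3).

\textbf{Step 3.} Now $\varpi=u^{-1}+cu^{-2}+O(u^{-3})$ with $c\in\fn$. Replace $W$ by $W-c$ and take $u-c$ as the new variable. This gives (1), and preserves (2) and (3).
\end{proof}

We fix these data, and regard $\cR$ as a subring of $\cO(C)$ with $W=u$.

\subsection{Partial fractions}
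Put $y_j=\varpi\log(-w_j)$. In \eqref{eq:dy}, $f\nu_j$ is a unit of $\cB_+[[x_j^{-1}]]$, so $\cB_+((x_j^{-1}))=\cB_+((y_j))$. From now on, Laurent coefficients at the $j$--th puncture refer to the parameter $y_j$.

\begin{lemm}\label{lemm:integral}
All Laurent coefficients of an element of $\cR$ lie in $\cB_+$. Conversely, let $g\in\cO(C)$. If all its polar coefficients, and its constant term at one puncture, lie in $\cB_+$, then $g\in\cR$. If $g$ has at most one pole, and it is simple, then $g\in\cB$.
\end{lemm}

\begin{proof}
The first assertion follows from \eqref{eq:chi}. By induction on $N$, (b) shows that a function with polar coefficients in $\cB_+$ lies in $\cR+u^{-1}R[u^{-1}]$. The condition on the constant term kills the second summand. The last assertion follows from (c) by the same induction.
\end{proof}

In particular the derivation $\delta=\varpi^{-1}w\partial_w$, which equals $\partial/\partial y_j$ at each puncture, preserves $\cR$.

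For a function $g$ on $C_j$, let $\langle g\rangle_j$ be the constant term of its expansion at $w_j=0$. It is also the constant term at $w_{j-1}=\infty$, since both are the coefficient of $1$ in the expansion along $1,w_j^m,\bar w_{j-1}^m$. For $g\in\cO(C)$ put
\[
\{g\}=-\sum_{j=1}^n\Res_{w_j=-1}g\log(-w_j)\frac{dw_j}{w_j}.
\]
Thus $\alpha_j=\langle x_v\rangle_j$ and $\beta=\{x_v\}$. By the residue theorem on each component, both functionals vanish on the image of $\delta$.

Consider the following functions on $C$, where $k$ runs over $j+n\Z$ and $w_k$ is read as $1/\bar w_k$ when necessary:
\[
Z_j=\sum_k\Big(\frac1{1+w_k}-\frac1{1+w_{k-1}}\Big),\qquad V_j=\sum_k\frac{w_k}{(1+w_k)^2}.
\]
Term by term, one finds
\begin{equation}\label{eq:values}
\langle Z_j\rangle_i=\delta_{ij},\qquad\{Z_j\}=0,\qquad\langle V_j\rangle_i=0,\qquad\{V_j\}=1,\qquad\sum_jZ_j=1 .
\end{equation}
The polar parts of $Z_j/\varpi$ are $-1/y_j$ and $1/y_{j-1}$, and that of $V_j/\varpi^2$ is $-1/y_j^2$. At the $j$--th puncture, $Z_j$ and $V_j$ have constant terms $\zeta(s_j)$ and $\eta$. So Lemma \ref{lemm:integral} shows that
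\[
h_j=\frac{Z_j}\varpi-\Big[\frac{\zeta(s_j)}\varpi\Big]_-\qquad\text{and}\qquad\wp_j=\frac{V_j}{\varpi^2}-\Big[\frac\eta{\varpi^2}\Big]_-
\]
belong to $\cR$. The sum of the $h_j$ lies in $\cR\cap\cB=\cB_+$ and equals $u+O(u^{-1})$. Hence
\begin{equation}\label{eq:sumh}
h_1+\dots+h_n=u .
\end{equation}

\begin{lemm}\label{lemm:rec}
The series $Y_j,\varpi$ of Proposition \ref{prop:potential} are the solution of \eqref{eq:rec}.
\end{lemm}

\begin{proof}
The polar part of $x_j$ at the $j$--th puncture is $-U_j/y_j$, where $U_j=\varpi Y_j/\Theta_j$. So $U_j\in\cB_+$. As $U_j\equiv1$, we get $[\log U_j]_-=0$. Since $\log(\varpi Y_j)=O(u^{-1})$, this is the second equation.

The value of $Z_1$ at the second puncture is $\zeta(s_1s_2)-\zeta(s_2)$. Comparing the constant terms of $h_1$ at the first two punctures gives $\xi/\varpi\in\cB_+$. Since $1/\varpi=u+O(u^{-1})$, this is the first equation.
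\end{proof}

\section{Seidel morphism in the general case}\label{sec:seidel}

\subsection{The Seidel elements}

\begin{theo}\label{theo:formula}
For every closed toric 4--manifold and every $v\in\ft_\Z$, the series \eqref{eq:rho} lie in $\cB_+$, and $S_v$ is given by \eqref{eq:main}.
\end{theo}

\begin{theo}\label{theo:dichotomy}
If $n\leq11$, then $S_v$ is rational for every $v$. If $n\geq12$, then $S_v$ is transcendental for every $v\neq0$.
\end{theo}

We first deduce Theorem \ref{theo:formula} from the next proposition, whose proof occupies Sections \ref{sec:periods} and \ref{sec:proofprop}.

\begin{prop}\label{prop:key}
Let $g\in\cR$. Suppose that $\varpi\langle g\rangle_j=\gamma_j+O(u^{-2})$ for all $j$ and that $\varpi\{g\}=\gamma u+O(1)$, with $\gamma_j,\gamma\in R$. Then $\sS(g)=\sum_j\gamma_jA_j+\gamma\pt$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:formula}]
By \eqref{eq:values} and Proposition \ref{prop:key},
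\[
\sS(h_j)=A_j,\qquad\sS(\wp_j)=\pt,\qquad\sS(\delta g)=0\quad(g\in\cR).
\]
By \eqref{eq:sumh}, $\sS(u)=c_1$.

The polar coefficients of $x_v$ lie in $\cB_+$. Subtracting $\cB_+$--multiples of the $\delta^m\wp_j$ removes the poles of order at least 2. Subtracting $\cB_+$--multiples of $h_1,\dots,h_{n-1}$ then removes all simple poles but one. By Lemma \ref{lemm:integral}, what remains lies in $\cB\cap\cR=\cB_+$. Thus
\begin{equation}\label{eq:pf}
x_v=\rho_M+\sum_{j=1}^{n-1}\rho_jh_j+\sum_{j=1}^n\sum_{m\geq0}\rho_{j,m}\,\delta^m\wp_j
\end{equation}
for certain coefficients in $\cB_+$. Put $\rho_{\rm pt}=\sum_j\rho_{j,0}$. Applying $\langle\,\cdot\,\rangle_i$ and $\{\,\cdot\,\}$ to \eqref{eq:pf} shows that $\rho_M,\rho_j,\rho_{\rm pt}$ are given by \eqref{eq:rho}. Applying $\sS$ gives \eqref{eq:main}.
\end{proof}

\subsection{An intermediate result}\label{sec:periods}
For $g\in\cR$, write
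\[
I(W,fg)=\sum_{d\in\Z}\hbar^d\,I_d(g)(\lambda/\hbar),\qquad\hbar=-z .
\]
At each fixed point, $I_d(g)$ is a rational function of $\lambda$ which is regular at $0$. By Theorem \ref{theo:Iritani}(2), its Taylor series lies in the degree completion of $H_T\otimes R$. Its part of degree $k$ contributes to the coefficient of $\hbar^{d-k}$ in $I(W,fg)$.

With $a=a_j(\lambda)$ and $b=b_j(\lambda)$, define
\[
K(g)|_{o_j}=\frac{\Gamma(1+a+b)}{\Gamma(a)\Gamma(b)}\,\mathcal I_j,\qquad\mathcal I_j=\int_0^\infty g\,w_j^{b}\,\Pi_j(\lambda)\,\frac{dw_j}{w_j}.
\]
Here $\mathcal I_j$ is a finite sum of Beta integrals. It converges for $a,b\gg0$, and we continue it meromorphically.

\begin{lemm}\label{lemm:periods}
For $g\in\cR$ we have
\begin{equation}\label{eq:laplace}
\varpi\prod_i\Big(\frac{Y_i}u\Big)^{\hat A_i}K(g)=\sum_d\frac{\Gamma(\hat c_1+1)}{\Gamma(\hat c_1+d)}\,I_d(g)\,u^{d-1}.
\end{equation}
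In particular $K(g)$ lies in the degree completion of $H_T\otimes\cB$. Moreover:
\begin{enumerate}
\item $K(g)$ has no part of degree 0. Its part of degree 1 is $\sum_j\langle g\rangle_j\hat A_j$, and its part of degree 2 has integral $\{g\}$.
\item $K(1)-\hat c_1$ has only parts of degree at least 3, and they lie in $\fa^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
\textbf{Step 1: formula \eqref{eq:laplace}.} We evaluate \eqref{eq:I}, for $fg$, in the coordinates $(u,w_j)$. This substitution is the composition of two maps. The first is the diffeomorphism $(x,x')=(u,uw_j)/(1+w_j)$ of the quadrant. The second is $(x_j,x_{j+1})=(x(1+e),x'(1+e'))$, where $e,e'$ are nilpotent elements of $R[x^{\pm1},x'^{\pm1},(x+x')^{-1}]$.

The second map does not change the integral. Indeed, replace $e,e'$ by $\epsilon e,\epsilon e'$. The $\epsilon$--derivative of the integrand is then the differential of a 1--form with coefficients in
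\[
e^{-(x+x')/\hbar}x^ax'^b\,R[a,b,\hbar^{-1},\epsilon,x^{\pm1},x'^{\pm1},(x+x')^{-1}],
\]
and its boundary terms vanish for $a,b\gg0$. So the integral in \eqref{eq:I} equals
\[
\int_0^\infty e^{-u/\hbar}\,\varpi\,Y_j^aY_{j+1}^b\,\mathcal I_j\,du .
\]
Now use $\int_0^\infty e^{-u/\hbar}u^{a+b+d-1}du=\Gamma(a+b+d)\hbar^{a+b+d}$ and compare powers of $\hbar$.

\textbf{Step 2: assertion (1).} Split $\mathcal I_j$ at $w_j=1$, and use $w_j^b\Pi_j(\lambda)=w_j^{-a}\Pi_{j+1}(\lambda)$ on the second half. This gives
\[
\mathcal I_j=\frac{\langle g\Pi_j(\lambda)\rangle_j}{b_j(\lambda)}+\frac{\langle g\Pi_{j+1}(\lambda)\rangle_{j+1}}{a_j(\lambda)}+\mathcal I_j^{\rm reg}(\lambda),
\]
where $\mathcal I_j^{\rm reg}$ is holomorphic at $0$. Its value there is the finite part of $\int_\epsilon^{1/\epsilon}g\,dw_j/w_j$ as $\epsilon\to0$.

This finite part equals $-\Res_{w_j=-1}g\log(-w_j)\,dw_j/w_j$. Indeed, both quantities vanish for $g=w_j^m$ and for $g=1/(1+w_j)$. A keyhole contour shows that they agree when $g$ vanishes at $0$ and $\infty$.

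Now $K(g)|_{o_j}=a_jb_j(1+O(\lambda^2))\mathcal I_j$, which gives the parts of degree 0 and 1. The integral of the part of degree 2 is the part of degree 0 of $\sum_j\mathcal I_j$. In this sum the fractions cancel in pairs, because $b_{j+1}=-a_j$. What is left is $\{g\}$.

\textbf{Step 3: assertion (2).} We have $K(1)|_{o_j}=\ell_j\,\mathbb E(F_j)$, where
\[
F_j=\prod_{k>j}(1+s_{jk}w)^{-\ell_k}\prod_{i<j}(1+s_{ij}/w)^{-\ell_i},\qquad\mathbb E(w^m)=\frac{\Gamma(a_j-m)\Gamma(b_j+m)}{\Gamma(a_j)\Gamma(b_j)},
\]
and $\mathbb E$ is extended linearly. For $m>0$,
\[
\mathbb E(w^m)=(-1)^mb_j/m+O(\lambda^2),\qquad \mathbb E(w^{-m})=(-1)^ma_j/m+O(\lambda^2).
\]
Expanding $F_j=\exp(\log F_j)$ to second order, we obtain
\[
\mathbb E(F_j)=1+b_j\sum_{k>j}\ell_k\mathrm{Li}_2(s_{jk})+a_j\sum_{i<j}\ell_i\mathrm{Li}_2(s_{ij})+\sum_{i<j<k}\ell_i\ell_k\mathrm{Li}_2(s_{ik})+O(\lambda^3).
\]
So $K(1)-\hat c_1$ starts in degree 3. To integrate its part of degree 3, multiply the quadratic terms above by $\ell_j/(a_jb_j)$ and sum over $j$ modulo $n$. Collect the terms according to the pair $i<k$, taken modulo simultaneous translation by $n$. This pair contributes
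\[
\ell_i\ell_k\,\mathrm{Li}_2(s_{ik})\Big(\frac1{a_i}+\sum_{i<j<k}\Big(\frac1{b_j}+\frac1{a_j}\Big)+\frac1{b_k}\Big),
\]
which vanishes since $b_{j+1}=-a_j$. We conclude by the description of $\fa^2$ in Section \ref{sec:mirror}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:proofprop}
The quotient $\Gamma(\hat c_1+1)/\Gamma(\hat c_1+d)$ is invertible for $d\geq1$. For $d\leq0$ it equals $\hat c_1(\hat c_1-1)\cdots(\hat c_1+d)$, and $\hat c_1$ is not a zero divisor.

First take $g=1$ in \eqref{eq:laplace}. Recall that $Y_i/u=1+O(u^{-1})$ and $\varpi=u^{-1}+O(u^{-3})$. By Lemma \ref{lemm:periods}(2), the left-hand side is $O(u^{-1})$ modulo $\fa^2$. Hence $I_d(1)\equiv0$ modulo $\fa^2$ for $d\geq1$. Dividing by $\hat c_1$, we also get
\begin{equation}\label{eq:low}
\varpi\Big(1+\sum_i\hat A_i\log\frac{Y_i}u\Big)=\sum_{k\geq0}(\hat c_1-1)\cdots(\hat c_1-k)\,I_{-k}(1)\,u^{-k-1}\qquad\text{in degrees 0 and 1}.
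\end{equation}
So $I_0(1)=1$ in degrees 0 and 1, and $I_{-1}(1)=0$ in degree 0. Altogether,
\[
I(W,f)\equiv1+O(z^{-2})\pmod{\fa^2}.
\]
By Theorem \ref{theo:Iritani}(2), $I(W,f)=\sM(\tau)f(\mathbb S)\Upsilon$, and $f(\mathbb S)\Upsilon$ is polynomial in $z$. It follows that $f(\mathbb S)\Upsilon\equiv1$, and then that $\tau\equiv0$, modulo $\fa^2$. Together with Theorem \ref{theo:Iritani}(1) and \eqref{eq:tau}, this gives, for every $g\in\cR$,
\begin{equation}\label{eq:Sg}
\big(g(\mathbb S)f(\mathbb S)\Upsilon\big)\big|_{z=0}\equiv\sS(g)\pmod\fa .
\end{equation}

Now let $g$ be as in the proposition. By Lemma \ref{lemm:periods}(1), the left-hand side of \eqref{eq:laplace} is, modulo $\fa$,
\[
\gamma\pt\,u+\Big(\sum_j\gamma_jA_j+\gamma'\pt\Big)+O(u^{-1})
\]
for some $\gamma'\in R$. Moreover its coefficient of $u^{-1}$ has no part of degree 1. Therefore, modulo $\fa$,
\[
I_d(g)\equiv0\quad(d\geq3),\qquad I_2(g)\equiv\gamma\pt,\qquad I_1(g)\equiv\sum_j\gamma_jA_j+\gamma'\pt,
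\]
and $I_0(g)$ has no part of degree 0. This means that
\[
I(W,fg)\equiv\sum_j\gamma_jA_j+\gamma\pt+O(z^{-1})\pmod\fa .
\]
The element $\sM(\tau)^{-1}I(W,fg)=g(\mathbb S)f(\mathbb S)\Upsilon$ is polynomial in $z$. So it is congruent to $\sum\gamma_jA_j+\gamma\pt$, and \eqref{eq:Sg} completes the proof.\qed

\begin{rema}\label{rema:J}
The proof shows that $I(W,f)$ reduces modulo $\fa$ to the small $J$--function. Formula \eqref{eq:laplace} therefore expresses $J$ in terms of the solution of \eqref{eq:rec}. Since $H^*(M)$ is generated by $H^2(M)$, the quantum products in \eqref{eq:main} are determined by that solution as well.
\end{rema}

\subsection{Proof of Theorem \ref{theo:dichotomy} for $n\leq11$}
Let $\mathbf N$ be the Novikov field of series $\sum r_\kappa t^\kappa$ with $r_\kappa\in\C$ and $\kappa\to-\infty$. It is complete and algebraically closed. Choose a K\"ahler class $H$ which is injective on $H_2(M;\Z)$, and embed $R$ in $\mathbf N$ by $Q^B\mapsto t^{-H\cdot B}$. Elements of $\cB_+$ become analytic functions on the disc $|u|\leq1$. The series $u\varpi$ and $Y_j/u$ become analytic functions without zeros on the disc $\Delta=\{|u|\geq1\}\cup\{\infty\}$.

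Let $\mathbb L$ be the field of meromorphic functions on $\Delta$ whose expansion at $\infty$ has coefficients in $\Bbbk$. A function in $\mathbb L\cap\cB_+$ is meromorphic on the projective line, hence rational. Its expansion at $\infty$ shows that it is defined over $\Bbbk$. So
\begin{equation}\label{eq:liouville}
\mathbb L\cap\cB_+\subset\Bbbk(u).
\end{equation}

\textbf{Step 1: $\varpi$ and the $s_j$ lie in $\mathbb L$.} By Remark \ref{rema:J}, $I_{-k}(1)$ modulo $\fa$ collects the terms of $J$ with $c_1(B)=k$. By Section \ref{sec:GP} these are finitely many. The part of degree 0 of \eqref{eq:low} then gives $\varpi\in\mathbb L$.

Pairing the part of degree 1 with $A_j$ shows that $\sum_i(A_i\cdot A_j)\log(Y_i/u)$ lies in $\mathbb L$ and vanishes at $\infty$. Its exponential is $Q^{A_j}u^{d_j-2}/s_j$, so $s_j\in\mathbb L$.

Now $|p|<1$ on $\Delta$, and $p$ vanishes at $\infty$ to order $12-n>0$. Hence the products and series defining $\theta(s_{jk})$, $\zeta(s_{jk})$ and their derivatives converge in $\mathbb L$, for $0<k-j<n$. The same holds for the Laurent coefficients of $\theta$ and $\zeta$ at $s=1$.

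\textbf{Step 2: the zeros of $\theta(s_{jk})$.} Put
\[
\pi_{jk}=\varpi^{-2}\big(\eta+(s\partial_s\zeta)(s_{jk})\big),\qquad\pi'_{jk}=\varpi^{-3}\big((s\partial_s)^2\zeta\big)(s_{jk}).
\]
The first is the difference of the constant terms of $\wp_j$ at the punctures $j$ and $k$. The second is, up to sign, the value of $\delta\wp_j$ at the puncture $k$. By Lemma \ref{lemm:integral} and \eqref{eq:liouville}, both lie in $\Bbbk(u)$.

The zeros of $\theta(s_{jk})$ in $\Delta\setminus\{\infty\}$ are finite in number and satisfy $|u|>1$. At such a zero, $p^ms_{jk}=1$ for some $m\in\Z$. The function $y=\varpi\log(p^ms_{jk})$ vanishes there to the same order as $\theta(s_{jk})$, and
\[
\pi_{jk}=y^{-2}+O(y^2),\qquad\pi'_{jk}=-2y^{-3}+O(y),\qquad\zeta(s_{jk})/\varpi=-y^{-1}+O(1).
\]
Two consequences follow. First, the divisor of these zeros is half the finite polar divisor of $\pi_{jk}$. So it is defined over $\Bbbk$.

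Second, at these points $\zeta(s_{jk})/\varpi$ has the same principal parts as $\pi'_{jk}/(2\pi_{jk})$. The sum of these principal parts therefore lies in $\Bbbk(u)$, and it is analytic on $|u|\leq1$. Subtracting from $\zeta(s_{jk})/\varpi$ this sum, and the polynomial part at $\infty$, leaves $[\zeta(s_{jk})/\varpi]_-$. Hence $[\zeta(s_j)/\varpi]_-\in\mathbb L$. Also $[\eta/\varpi^2]_-\in\mathbb L$, since $\eta/\varpi^2$ has no finite pole in $\Delta$.

\textbf{Step 3: the $Y_j$ lie in $\mathbb L$.} The function $U_j=\varpi Y_j/\Theta_j$ is a unit of $\cB_+$ and is meromorphic on $\Delta$. So it is a rational function of $u$. Its divisor is defined over $\Bbbk$ by Step 2. Its leading coefficient at $\infty$ is that of $1/\Theta_j$, which lies in $\Bbbk$. Hence $U_j\in\Bbbk(u)$ and $Y_j\in\mathbb L$.

\textbf{Step 4: conclusion.} All Laurent coefficients of $x_v$, $h_j$ and $\wp_j$ now lie in $\mathbb L$. The decomposition \eqref{eq:pf} is finite, because $x_v$ has a pole of order at most $\ell_j(v)$ at the $j$--th puncture. So its coefficients lie in $\mathbb L\cap\cB_+$. They are thus elements of $\Bbbk(u)$ with no pole in $|u|\leq1$.

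The matrix of $c_1*$ has entries in $R\cap\Bbbk$. Its eigenvalues lie in the disc $|u|\leq1$, so the denominators are invertible at $c_1*$. By \eqref{eq:main}, $S_v$ is rational.\qed

\subsection{Proof of Theorem \ref{theo:dichotomy} for $n\geq12$}
Fix $v\neq0$ and write $S=S_v$. Choose a linear lift $x\mapsto\hat x$ from $H^2(M;\Q)$ to $H^2_T(M;\Q)$ which sends $c_1$ to $\hat c_1$. Let $o$ be a fixed point whose cone contains $v$. Define operators on series by
\[
\partial_xQ^B=\big(Bx-\hat x|_o(v)\big)Q^B .
\]
Put $\partial_1=0$, and extend $R$--linearly in the subscript.

\begin{lemm}\label{lemm:pde}
Let $\sa\in c_1^\perp$, and define $\sbb\in H^2(M;\Q)$ by $\sbb\cdot x=\big(\int_M\hat c_1\hat\sa\hat x\big)(v)$. There is $\psi\in R$ such that
\begin{equation}\label{eq:pde}
S*(\sbb+\psi)+c_1*\partial_\sa S+\partial_{c_1}(S*\sa)-\partial_{c_1*\sa}S=0 .
\end{equation}
\end{lemm}

\begin{proof}
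Use a basis of $H_T$ over $\C[\lambda]$ made of $1$, classes $\hat x$, and a homogeneous lift of $\pt$. At $\tau=0$ and $\lambda=0$, write the matrix of $\mathbb S_v$ as $(S*)+z\mathsf T+O(z^2)$. By the divisor axiom, the derivative in the direction $\hat x$ acts on this matrix as $\partial_x$.

Let $\dot C_x$ be the derivative at $\lambda=0$, in the direction $v$, of the matrix of the equivariant product by $\hat x$. The term of order $z$ in $[z\partial_{\hat x}+\hat x*,\mathbb S_v]=0$ reads
\[
\partial_x(S*)+[x*,\mathsf T]+(S*)\,\dot C_x=0 .
\]
Applied to $1$, this gives $\mathsf Tx=\partial_xS+x*\mathsf T1$. That formula also holds for $x=1$. It therefore holds for $x=c_1*\sa$, which has no component along $\pt$. Now take $x=c_1$ and apply the identity to $\sa$. The terms in $\mathsf T1$ cancel, and we get \eqref{eq:pde} with $\dot C_{c_1}\sa$ in place of $\sbb+\psi$.

For degree reasons, $\dot C_{c_1}\sa$ lies in $H^0\oplus H^2$, and only classes with $c_1(B)=0$ can contribute to its $H^2$--part. The divisor axiom for $\hat c_1$ kills those with $B\neq0$. So the $H^2$--part is the classical one, namely $\sbb$.
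\end{proof}

Call a homogeneous polynomial on $H_2$ \emph{thin} if it is a polynomial in at most eight linear forms. Equivalently, its first partial derivatives span a space of dimension at most 8.

\begin{lemm}\label{lemm:indep}
Let $\mathbb K\subset\operatorname{Frac}R$ be a finite extension of $\Bbbk$. Let $\phi_0\in\mathbb K$, and let $\phi_1,\phi_2,\phi_3$ be thin polynomials over $\mathbb K$. If $\phi_0+\sum_{d=1}^3\sN_d[\phi_d]=0$, then all the $\phi_d$ vanish.
\end{lemm}

\begin{proof}
Let $H_0=L-\sum\epsilon_iE_i$, where $\epsilon_1>\dots>\epsilon_r>0$ are small and $1,\epsilon_1,\dots,\epsilon_r$ are independent over $\Q$. By Section \ref{sec:GP}, $H_0$ is proper and bounded below on $\{B\mid N_B\neq0\}$. On the part of this set where $c_1(B)=d$, it is minimal at $B_d$, where
\[
B_1=E_r,\qquad B_2=L-E_1,\qquad B_3=L .
\]
Put also $B_0=0$.

Let $\mathcal A$ be the ring generated by all the $Q^B$ and by the $\sN_d[\phi]$ with $\phi$ defined over $\Q$. For $g\in\mathcal W$ put $H=gH_0$. Since $N_B$ is $\mathcal W$--invariant, $Q^B\mapsto t^{-H\cdot B}$ is well defined on $\mathcal A$. It embeds $\mathcal A$ in $\mathbf N$, because each coefficient of a product of generators is a finite sum which does not depend on $H$. As $\mathbf N$ is algebraically closed, the embedding extends to the field generated by $\mathcal A$ and $\mathbb K$.

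Consider a non-zero element of $\mathbb K$. By the Newton polygon of its minimal polynomial, its image has leading term $c\,t^{-H\cdot\gamma}$, where $(c,\gamma)\in\C^\times\times H_2(M;\Q)$ lies in a finite set independent of $g$. So if $\phi_d\neq0$, its image has leading term $\bar\phi_d\,t^{-H\cdot\gamma_d}$, where $(\bar\phi_d,\gamma_d)$ lies in a finite set independent of $g$. The polynomial $\bar\phi_d$ is non-zero. It is thin, because thinness is expressed by the vanishing of minors.

A non-zero thin polynomial cannot vanish identically on $\mathcal Q_d$. Otherwise it would be divisible by the irreducible quadratic form $d^2B\cdot B-(d-2)(Bc_1)^2$, whose rank is at least $r\geq9$.

By the properties of $G$ listed in Section \ref{sec:GP}, each of the finitely many possible conditions
\[
\bar\phi_d(gB_d)\neq0,\qquad\gamma_d+gB_d\neq\gamma_{d'}+gB_{d'}\quad(d\neq d')
\]
defines a non-empty Zariski open subset of $G$. Choose $g\in\mathcal W\cap G$ in all of them. Then each $\phi_d\neq0$ contributes to the relation a series with leading term $\bar\phi_d(gB_d)\,t^{-H\cdot(\gamma_d+gB_d)}$. These terms have distinct exponents, so the sum vanishes only if every $\phi_d$ does.
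\end{proof}

Write $S=S^0+S^1+S^2\pt$, where $S^0,S^2$ are scalars and $S^1$ is the $H^2$--part. Suppose that all coordinates lie in a finite extension $\mathbb K$ of $\Bbbk$. The operators $\partial_x$ preserve $\mathbb K$. Fix $\sa\neq0$ in $c_1^\perp$.

By homogeneity, $\partial_{c_1}$ multiplies the components of $S*\sa$ along $1$, $H^2$ and $\pt$ by $1$, $0$ and $-1$ respectively. Expand \eqref{eq:pde} by means of \eqref{eq:product}, and pair its $H^2$--component with any $\se\in H^2(M;\mathbb K)$. The three components show that the following expressions lie in $\mathbb K$:
\begin{align}
&\psi S^2-\sN_1\big[(Bc_1)(B\sa)\,\partial_BS^2\big],\label{eq:c2}\\[2pt]
&\psi\,(S^1\cdot\se)+\sN_1\big[(BS^1)(B\sbb)(B\se)+(Bc_1)(B\,\partial_\sa S^1)(B\se)-(Bc_1)(B\sa)(\se\cdot\partial_BS^1)\big]\notag\\
&\qquad+\sN_2\big[\big(B\cdot(S^2\sbb+(\partial_\sa S^2)c_1)\big)(B\se)\big],\label{eq:c1}\\[2pt]
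&\psi S^0-\sN_1\big[(Bc_1)(B\sa)\,\partial_BS^0\big]+\sN_2\big[(BS^1)(B\sbb+B\sa)+(Bc_1)(B\,\partial_\sa S^1)\big]\notag\\
&\qquad+\sN_3\big[B\cdot(S^2(\sbb+\sa)+(\partial_\sa S^2)c_1)\big].\label{eq:c0}
\end{align}
In any $\mathbb K$--linear combination of these, each polynomial involves at most seven linear forms. So Lemma \ref{lemm:indep} applies to every combination from which $\psi$ has been eliminated.

\emph{Case (1): $S^2\neq0$.} Use \eqref{eq:c2} to eliminate $\psi$. The $\sN_2$--term of \eqref{eq:c1} gives $S^2\sbb+(\partial_\sa S^2)c_1=0$. The $\sN_3$--term of \eqref{eq:c0} gives $S^2(\sbb+\sa)+(\partial_\sa S^2)c_1=0$. Hence $\sa=0$, a contradiction.

\emph{Case (2): $S^2=0$ and $S^1\neq0$.} Eliminate $\psi$ from \eqref{eq:c0} by means of \eqref{eq:c1}, for some $\se$ with $S^1\cdot\se\neq0$. The $\sN_2$--term gives the polynomial identity
\[
(BS^1)(B\sbb)+(Bc_1)(B\,\partial_\sa S^1)=-(BS^1)(B\sa).
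\]
Now take $\se$ orthogonal to $S^1$ and not a multiple of $c_1$. The $\sN_1$--term of \eqref{eq:c1} must vanish. After substituting the identity and dividing by $B\sa$, we get
\[
(BS^1)(B\se)+(Bc_1)(\se\cdot\partial_BS^1)=0 .
\]
So $Bc_1$ divides $BS^1$, that is, $S^1$ is a multiple of $c_1$. Then $\partial_BS^1$ is a multiple of $S^1$, and the second term vanishes. We are left with $(BS^1)(B\se)=0$, which is absurd.

\emph{Case (3): $S=S^0$.} As $S$ is invertible, $S^0\neq0$. The $H^2$--component of \eqref{eq:pde} reads $S^0\sbb+(\partial_\sa S^0)c_1=0$. Hence
\begin{equation}\label{eq:B}
\Big(\int_M\hat c_1\hat\sa\hat\sa'\Big)(v)=0\qquad\text{for all }\sa,\sa'\in c_1^\perp .
\end{equation}
These integrals do not depend on the lifts of $\sa$ and $\sa'$. By the projection formula, \eqref{eq:B} passes to any toric blow-down of $M$.

Blow down until five facets remain. The result is the blow-up of a Hirzebruch surface, with exceptional facet $E$. Of the two facets not adjacent to $E$, one has square zero. Call it $A$, and call the other $A'$. Let $\mu,\mu'$ be the restrictions of $\hat A,\hat A'$ to their common fixed point. Localization gives
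\[
\int\hat c_1\hat E^2=0,\qquad\int\hat c_1\hat A^2=2\mu,\qquad\int\hat c_1\hat A\hat A'=\mu+\mu' .
\]
Apply \eqref{eq:B} to the classes $A-2E$ and $A'-c_1(A')E$. We get $\mu(v)=\mu'(v)=0$, so $v=0$. This last contradiction completes the proof.\qed

\section{Applications and explicit examples}\label{sec:examples}

\subsection{NEF polygons}
We first show how all the cases of \cite{AL} merge into one formula, valid for chains of any length. In this range the Seidel elements are also determined by \cite{GI,CL,CLLT}.

Suppose that $c_1(A_j)\geq0$ for all $j$, and consider the facet of index $0$. Let $l,m\geq0$ be maximal such that $c_1(A_i)=0$ for $-l\leq i<0$ and for $0<i\leq m$. Put $\sigma_i=Q^{A_i}$ if $c_1(A_i)=0$, and $\sigma_i=0$ otherwise. For $i<k$ put $\sigma_{ik}=\sigma_{i+1}\cdots\sigma_k$, and $\sigma_{ki}=\sigma_{ik}^{-1}$ when this is defined.

\begin{coro}
With this notation,
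\[
S_{v_0}=\sum_{k=0}^m\kappa_k\,(A_0+\dots+A_k)+\sum_{k=-l-1}^{-2}\kappa_k\,(A_{k+1}+\dots+A_{-1}),
\]
where
\[
\kappa_k=\prod_{\substack{0\leq i\leq m\\ i\neq k}}\frac1{1-\sigma_{ki}}\prod_{\substack{-l-1\leq i<0\\ i\neq k}}\frac1{1-\sigma_{ik}} .
\]
\end{coro}

\begin{proof}
The polygon spanned by the $v_j$ is convex. So $\ell_k(v_0)\leq1$, with equality exactly for $-l-1\leq k\leq m$ modulo $n$. Hence $x_0$ has only simple poles, and $\{x_0\}=0$.

Also $s_i=\sigma_i+O(u^{-1})$, so that $X_{v_0,k}=O(u^{\ell_k(v_0)})$. The differences $\varpi(\alpha_j-\alpha_{j+1})\in\cB_+$ are therefore constant. Since $\ell_k(v_0)<0$ for some $k$, we get $\varpi\alpha_j=\gamma_j+O(u^{-2})$ for all $j$, with $\gamma_j=0$ unless $-l\leq j\leq m$.

The difference $\gamma_k-\gamma_{k+1}$ is the limit, as $u\to\infty$, of the value of $(1+w_k)x_0/u$ at $w_k=-1$. From $x_0=Y_0\Pi_0(v_0)$, this limit is $\kappa_k$ for $k\geq0$ and $-\kappa_k$ for $k<0$. Proposition \ref{prop:key} concludes.
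\end{proof}

For instance, $l=0$ and $m=1$ give
\[
S_{v_0}=\Big(\frac{A_0}{1-\sigma_0}-\frac{\sigma_1A_1}{1-\sigma_1}\Big)\frac1{1-\sigma_0\sigma_1}.
\]
This is Case (2b) of \cite{AL} when $c_1(A_0)=0$, and Case (3a) otherwise.

\subsection{Non-NEF examples}
Let $M=\F_k$ with $k=3$ or $4$, with normals
\[
v_1=(0,1),\qquad v_2=(-1,k),\qquad v_3=(0,-1),\qquad v_4=(1,0).
\]
Then $A_1\cdot A_1=-k$, and $A_2=A_4=F$ is the fibre class.

The only poles of $x_3$ are simple poles at the punctures 2 and 3, so $x_3=\rho_M+U_3h_3$. The series $s_4$, $s_4s_1$, $s_4s_1s_2$ and $p$ have orders $u^{-2}$, $u^{k-4}$, $u^{k-6}$ and $u^{-8}$. Hence $U_3\in\cB_+$ is bounded at $\infty$, and so is constant. It equals $1$ for $k=3$, and $1-Q^{A_1+F}$ for $k=4$.

From \eqref{eq:X} we get $\alpha_4=Q^{A_1+F}u^{k-3}+O(u^{-1})$. For $k=4$ this uses homogeneity and the fact that all Chern numbers are even. Thus $\rho_M=Q^{A_1+F}u^{k-3}$, and
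\[
S_{v_3}=A_3+Q^{A_1+F}[M]\quad\text{on }\F_3,\qquad\quad S_{v_3}=A_3+Q^{A_1+F}(A_1+2F)\quad\text{on }\F_4 .
\]
The second element was obtained in \cite[Section 5.3]{AL} by a different method, from relations in $\pi_1(\mathrm{Ham})$.

\end{document}
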